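\documentclass[a4paper, 12pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}, leftmargin=*}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
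\DeclareMathOperator{\KAut}{KAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}

\title[A prescribed number of real forms]{Rational surfaces with a prescribed number of real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J50, 14J26, 14P05}
\keywords{Rational surfaces, real forms, Weyl groups, Artin's conjecture}

\begin{document}

\begin{abstract}
For all integers $r\geq 0$ and $n\geq 11$, we find $n$ points of the complex projective plane whose blow-up has exactly $r$ real forms. Under the extended Riemann hypothesis, ten points suffice. Nine do not: up to Picard number ten, the number of real forms of a rational surface is bounded by an absolute constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

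Given a complex projective variety $X$, one can ask for the varieties over $\R$ which become isomorphic to $X$ over $\C$. These are the \textit{real forms} of $X$, and we always count them up to isomorphism over $\R$. A smooth projective surface has finitely many of them, unless it is rational or a nonminimal surface birational to a K3 or an Enriques surface \cite{DIK00, DGLOWY}. For rational surfaces, Benzerga \cite{Ben16} obtained finiteness in the absence of automorphisms of positive entropy, and in particular for blow-ups of $\PP^2$ in at most nine points.

In the other direction, Bot \cite[Theorem 1.2]{Bot23} showed that rational surfaces can have arbitrarily many real forms: for $r\geq 3$, a suitable blow-up of $5r$ points on a cubic curve has at least $r$. Following work of Lesieutre \cite{Les18} and of Dinh and Oguiso \cite{DO19}, a rational surface with infinitely many real forms was then found by Dinh, Oguiso and Yu \cite{DOY23}. It has Picard number $19$; see \cite{DOYZ26} for a recent variant whose automorphism group is not finitely generated. These arguments give lower bounds only. It is suggested in \cite[Introduction]{Bot23} that the surfaces considered there have exactly $r$ real forms. They have at least $r+1$, because their standard real structure commutes with all automorphisms \cite[Lemma 5.2]{Bot23} and is therefore equivalent to no other. This leaves the underlying problem:

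\begin{question}\label{question}
Which integers are the number of real forms of a smooth complex projective rational surface, and how large does its Picard number have to be?
\end{question}

It turns out that all integers occur, and that the Picard number need not grow:

\begin{theorem}\label{thm: main}
For all integers $r\geq 0$ and $n\geq 11$, there are $n$ distinct points on a smooth cubic curve in $\PP^2_{\C}$ whose blow-up has exactly $r$ real forms.
\end{theorem}

For ten points, we obtain an exact count of an arithmetic nature. If $p\equiv 1 \bmod 12$ is a prime, then $3$ is a square in $\F_p$, and we set
\[
\ind(p)\coloneqq\bigl[\,\F_p^{\times}:\langle -1,\,2+\sqrt3\,\rangle\,\bigr].
\]
The choice of the square root is irrelevant, as $(2+\sqrt3)(2-\sqrt3)=1$. By ERH we mean the Riemann hypothesis for the Dedekind zeta functions of all number fields.

\begin{theorem}\label{thm: ten}
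For every prime $p\equiv 1\bmod 12$, there are ten distinct points on a smooth cubic curve in $\PP^2_{\C}$ whose blow-up has exactly $\ind(p)$ real forms. The numbers $\ind(p)$ are unbounded. Under ERH they take every positive integer value, and Theorem~\ref{thm: main} holds for $n=10$.
\end{theorem}

One cannot go any lower:

\begin{theorem}\label{thm: nine}
There is an absolute constant which bounds the number of real forms of every smooth complex projective rational surface of Picard number at most $10$.
\end{theorem}

\begin{corollary}\label{cor: threshold}
Consider the smooth complex projective rational surfaces of a fixed Picard number $\varrho$ which have finitely many real forms. Their numbers of real forms are unbounded if and only if $\varrho\geq 11$. Under ERH, these numbers exhaust $\Z_{\geq0}$ if and only if $\varrho\geq 11$.
\end{corollary}

Proofs of ERH have been announced very recently; see \cite{ERH26}. Granting this, Corollary~\ref{cor: threshold} holds with no hypothesis. We have not verified that work, and so we keep ERH in the statements. It is used only for $\varrho=11$, to find a prime with $\ind(p)=r$.

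Like the surfaces of \cite{Bot23}, ours are blow-ups of points on a real cubic curve $C$, and we control their automorphisms through the relations between these points in $\Pic(C)$. The real structures, however, do not come from cubic involutions. We confine all relations to a sublattice of rank three of the Picard group, and encode $r$ in the order of a torsion point. For $n\geq 11$, the stabiliser of this sublattice in the Weyl group acts on it as a group generated by three reflections. The torsion point cuts out a normal subgroup of index $2r$, in which a single conjugacy class of reflections splits into $r$ classes. Their representatives are the conjugates of one involution by the powers of a parabolic element, a pattern familiar from \cite{Les18, DO19, DOY23}.

The text is organised as follows. Section~\ref{section: real structures} recalls how real forms are counted, and Section~\ref{section: restriction} turns this count into a problem about the Weyl group. We describe our choice of points in Section~\ref{section: points}. The reflection group is studied in Section~\ref{section: reflections}, and Theorem~\ref{thm: main} follows in Section~\ref{section: exactly r}. Sections~\ref{section: ten} and~\ref{section: primes} contain the geometric and the arithmetic half of Theorem~\ref{thm: ten}, and Section~\ref{section: nine} proves Theorem~\ref{thm: nine}. Unless otherwise stated, varieties are defined over $\C$.

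\section{Real structures}\label{section: real structures}

For a projective variety $X$, let $\KAut(X)$ be the group of its regular and anti-regular automorphisms. A \textit{real structure} is an anti-regular involution. By Galois descent, the real forms of $X$ correspond bijectively to the real structures modulo conjugation by $\Aut(X)$; see \cite[Section 2.6]{BS64}. If $g$ is anti-regular and $\sigma$ is a real structure, then $g\sigma$ is regular and conjugates $\sigma$ in the same way as $g$. This gives:

\begin{lemma}\label{lemma: counting}
The real forms of $X$ correspond bijectively to the conjugacy classes of anti-regular involutions in $\KAut(X)$.
\end{lemma}

We fix once and for all a smooth cubic curve $C\subset\PP^2$ which is defined over $\R$ and has $j$-invariant different from $0$ and $1728$. Write $J\coloneqq\Pic^0(C)$, and let $c\colon J\to J$ be the complex conjugation. The group $\KAut(C)$ acts on $J$ through
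\[
U\coloneqq\{1,-1,c,-c\},
\]
and the kernel of this action consists of the translations. The anti-regular automorphisms are those acting by $\pm c$. The identity components $J^+$ of $\ker(c-1)$ and $J^-$ of $\ker(c+1)$ are circles. Each of them thus contains elements of every finite order, and free abelian groups of every finite rank.

\section{Restriction to the cubic curve}\label{section: restriction}

Let $n\geq 10$, and let $\Lambda$ be the lattice with orthogonal basis $e_0,\ldots,e_n$, where $e_0^2=1$ and $e_i^2=-1$ for $i\geq1$. Set
\[
k\coloneqq-3e_0+e_1+\cdots+e_n,\qquad Q\coloneqq k^{\perp}\subset\Lambda .
\]
Then $\Lambda=Q\oplus\Z e_1$ as a group, and $Q$ is even of signature $(1,n-1)$. A vector $\nu$ with $\nu^2=-2$ defines the reflection $s_\nu(x)=x+(x\cdot\nu)\nu$. The \textit{Weyl group} $W$ is generated by the reflections in $e_0-e_1-e_2-e_3$ and in $e_i-e_{i+1}$ for $1\leq i<n$. It fixes $k$ and acts faithfully on $Q$. The elements of the orbit $W(e_1-e_2)$ are the \textit{roots}. Recall that every vector of $Q$ of square $-2$ which involves at most nine of $e_1,\ldots,e_n$ is a root, as it lies in an affine root lattice of type $\widetilde{E}_8$.

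If $\pi\colon X\to\PP^2$ is the blow-up of $n$ distinct points, we identify $\Pic(X)$ with $\Lambda$ by means of the class of a line and the classes of the exceptional curves. By a theorem of Nagata, the bases of $\Pic(X)$ given by any two such morphisms $X\to\PP^2$ differ by an element of $W$; see \cite{Nag60} or \cite[Section 5]{McM07}.

\begin{definition}
A homomorphism $\phi\colon Q\to J$ is \textit{unnodal} if it vanishes on no root. For any homomorphism $\phi\colon Q\to J$, we set
\[
S_\phi\coloneqq\{\,(w,u)\in W\times U \mid \phi w=u\phi\,\}.
\]
\end{definition}

Let $\phi$ be unnodal. Choose $p_1\in C$ such that $\mathcal{O}_C(1)\otimes\mathcal{O}_C(-3p_1)$ has class $\phi(e_0-3e_1)$, and define $p_2,\ldots,p_n\in C$ by $p_i-p_1=\phi(e_i-e_1)$. These points are distinct, since the $e_i-e_j$ are roots. We denote their blow-up by $\pi\colon X_\phi\to\PP^2$, and identify $C$ with its strict transform, whose class is $-k$. By construction, the restriction map $\Phi\colon\Pic(X_\phi)\to\Pic(C)$ agrees with $\phi$ on $Q$.

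The next two statements are a version of the Torelli theorem for anticanonical surfaces, for which we refer to Harbourne \cite{Har85} and McMullen \cite{McM07}. We give the proofs because we need anti-regular maps as well.

\begin{lemma}\label{lemma: bases}
Let $\phi$ be unnodal and $w\in W$. There is a blow-up $\pi_w\colon X_\phi\to\PP^2$ of $n$ distinct points, no three of them collinear, for which $we_0$ is the class of a line and $we_1,\ldots,we_n$ are the classes of the exceptional curves.
\end{lemma}

\begin{proof}
Suppose that $\pi_w$ is a blow-up of $n$ distinct points with these classes. As $C\cdot we_0=3$ and $C\cdot we_i=1$ for $i\geq 1$, it embeds $C$ as a cubic through the $n$ points. Three collinear points would give $\phi(w(e_0-e_i-e_j-e_l))=0$, which is excluded. Composing $\pi_w$ with the quadratic transformation based at the first three points therefore yields another blow-up of $n$ distinct points, and it corresponds to $ws_{e_0-e_1-e_2-e_3}$. The other generators of $W$ only renumber the points. We conclude by induction on the length of $w$, starting from $\pi$.
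\end{proof}

\begin{proposition}\label{prop: torelli}
If $\phi$ is unnodal, then the actions on $\Pic(X_\phi)$ and on $J$ define an isomorphism $\KAut(X_\phi)\cong S_\phi$. The anti-regular automorphisms correspond to the pairs with $u=\pm c$.
\end{proposition}

\begin{proof}
Since $C^2<0$, the curve $C$ is the only anticanonical divisor, so every $g\in\KAut(X_\phi)$ preserves it. The images under $g$ of the exceptional curves are $n$ disjoint $(-1)$-curves, whose contraction is a morphism to $\PP^2$. Hence $g_*\in W$ by Nagata's theorem. As $\Phi$ is equivariant, we get a homomorphism $\KAut(X_\phi)\to S_\phi$. An element of its kernel is regular and descends to an automorphism of $\PP^2$ fixing all the $p_i$, so it is trivial.

Conversely, let $(w,u)\in S_\phi$. For $i\geq 1$, let $p_i'\in C$ be the point of class $\Phi(we_i)$; it is the intersection of $C$ with the $i$-th exceptional curve of $\pi_w$. Take $h\in\KAut(C)$ which acts on $J$ by $u$ and sends $p_1$ to $p_1'$. The equality $h_*\Phi=\Phi w$ holds on $Q$ and on $e_1$, hence on $\Lambda$. In particular, $h(p_i)=p_i'$ for all $i$, and $h_*\Phi(e_0)=\Phi(we_0)$. The embeddings $\pi|_C$ and $\pi_w|_C$ are given by the complete linear systems of $\Phi(e_0)$ and $\Phi(we_0)$. So there is $L\in\KAut(\PP^2)$ with $L\pi|_C=\pi_wh$. It maps the points blown up by $\pi$ to those blown up by $\pi_w$, in the right order. It thus lifts to $g\in\KAut(X_\phi)$ with $\pi_wg=L\pi$, and $g$ induces $(w,u)$.
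\end{proof}

\section{Choice of the points}\label{section: points}

The two smallest values of $r$ are attained by general choices.

\begin{lemma}\label{lemma: zero and one}
For $n\geq 10$ and $r\in\{0,1\}$, there is an unnodal $\phi$ such that $X_\phi$ has exactly $r$ real forms.
\end{lemma}

\begin{proof}
Choose injective homomorphisms $\phi^{\pm}\colon Q\to J^{\pm}$. If $(w,u)\in S_{\phi^+}$, then $w|_Q=\pm1$. The minus sign is impossible, since $W$ preserves both halves of the positive cone of $Q\otimes\R$. So $S_{\phi^+}=\{(1,1),(1,c)\}$, and $X_{\phi^+}$ has one real form.

As $J^+\cap J^-$ is finite, $\phi\coloneqq\phi^++\phi^-$ is injective too. For the same reason, an equality $\phi w=\pm c\phi$ would give $\phi^+w=\pm\phi^+$ and $\phi^-w=\mp\phi^-$, which is absurd. So $X_\phi$ has no real form.
\end{proof}

For the other values, we take a primitive sublattice $M\subset Q$, vectors $\alpha,y\in Q$, and torsion points $z\in J^-$ and $t\in J^+$. Since $Q/M$ is free, there is a homomorphism $\psi\colon Q\to J^+$ with kernel $M$. We define
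\begin{equation}\label{eq: phi}
\phi(x)\coloneqq(x\cdot\alpha)z+(x\cdot y)t+\psi(x),\qquad\text{so that}\qquad c\phi(x)=\phi(x)-2(x\cdot\alpha)z .
\end{equation}

\begin{lemma}\label{lemma: M is preserved}
The kernel of $\phi$ is contained in $M$. If $(w,u)\in S_\phi$ and $u\in\{\delta,\delta c\}$ with $\delta=\pm1$, then $(w-\delta)Q\subset M$.
\end{lemma}

\begin{proof}
Modulo torsion, $\phi$ and $c\phi$ both agree with $\psi$, and $\psi(Q)$ is torsion-free. Thus $\phi(x)=0$ implies $\psi(x)=0$, and $\phi w=u\phi$ implies $\psi(wx-\delta x)=0$ for all $x\in Q$.
\end{proof}

\section{A group generated by three reflections}\label{section: reflections}

In this section and the next, we let $n\geq 11$, $r\geq 2$ and $N\coloneqq4r$. Consider the roots
\begin{align*}
\alpha&\coloneqq e_1-e_2+2r\,(3e_0-e_1-\cdots-e_9),\\
\beta&\coloneqq e_{10}-e_{11},\\
\gamma&\coloneqq 3e_0-e_1-\cdots-e_7-2e_{10},
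\end{align*}
and set $f\coloneqq\beta+\gamma$ and $M\coloneqq\Z\alpha+\Z\beta+\Z f$. We have
\begin{gather*}
\alpha\cdot\beta=0,\qquad \beta\cdot\gamma=2,\qquad \alpha\cdot\gamma=\alpha\cdot f=N,\qquad f^2=f\cdot\beta=f\cdot\gamma=0,\\
e_{11}\cdot\alpha=e_{11}\cdot\gamma=0,\qquad e_{11}\cdot\beta=e_{11}\cdot f=1 .
\end{gather*}
In particular, $M$ is nondegenerate of rank three. The vectors
\[
x_\alpha\coloneqq e_3-e_1,\qquad x_\beta\coloneqq e_{11}-e_3+2rx_\alpha,\qquad x_f\coloneqq e_3-e_9
\]
of $Q$ are dual to $\alpha,\beta,f$: each has product $1$ with the vector in its index, and $0$ with the other two. Hence $M$ is primitive in $Q$.

Let $G\coloneqq\langle s_\alpha,s_\beta,s_\gamma\rangle\leq W$. Every $g\in G$ satisfies $(g-1)\Lambda\subset M$, so $G$ acts trivially on $M^\perp$ and faithfully on $M$. The negative of the Gram matrix of $\alpha,\beta,\gamma$ is a generalised Cartan matrix. By \cite[Proposition 3.13]{Kac90}, $G$ is the corresponding Coxeter group, that is,
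\begin{equation}\label{eq: free product}
G=\bigl(\langle s_\alpha\rangle\times\langle s_\beta\rangle\bigr)\ast\langle s_\gamma\rangle .
\end{equation}
We write $D\coloneqq\langle s_\beta,s_\gamma\rangle$. This is an infinite dihedral group which fixes $f$.

We will show that $G$ accounts for all the isometries of $M$ which come from $W$. The others are excluded by intersecting with $e_{11}$, and this is where the eleventh point is needed.

\begin{lemma}\label{lemma: positivity}
Every $x\in Wf$ satisfies $x\cdot e_i\geq0$ for $1\leq i\leq n$, and $x\cdot f\geq0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma: bases}, applied to an injective homomorphism $Q\to J$, shows that the elements of $We_1$ are classes of irreducible curves on one surface. So two distinct ones have nonnegative product. Moreover, $-k\cdot e=1$ for $e\in We_1$. Since
\begin{equation}\label{eq: f}
f=-k+e_8+e_9+\sum_{i\geq12}e_i,
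\end{equation}
we get $f\cdot e\geq0$ for all $e\in We_1$, which is the first claim. The second follows from the first, from \eqref{eq: f} and from $x\cdot k=0$.
\end{proof}

\begin{lemma}\label{lemma: stabiliser}
If $w\in W$ maps $M$ into $M$, then $gw$ is the identity on $M$ for some $g\in G$.
\end{lemma}

\begin{proof}
Throughout, we may replace $w$ by any element of $Gw$. Write $wf=a\alpha+b\beta+df$. The equality $(wf)^2=0$ and Lemma~\ref{lemma: positivity} give
\begin{equation}\label{eq: constraints}
a^2+b^2=Nad,\qquad a\geq0,\qquad b+d\geq0 .
\end{equation}
Choose $w$ in its coset such that $a$ is minimal, and suppose that $a>0$. The reflections $s_\beta$ and $s_\gamma$ do not change $a$, and they send $b$ to $-b$ and to $-b-Na$ respectively. We can therefore assume $-Na/2\leq b\leq0$. The reflection $s_\alpha$ sends $a$ to $Nd-a$, so $2a\leq Nd$ by minimality. Using $|b|\leq d$, we obtain
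\[
a^2\leq \tfrac12Nad\qquad\text{and}\qquad b^2\leq\tfrac12Nad .
\]
By \eqref{eq: constraints}, both are equalities. This means $2a=Nd$ and $|b|=d=Na/2$, so $N=2$, a contradiction. Hence $a=b=0$ and $d\geq0$. As $wf$ is primitive, $wf=f$.

Now $w\beta\in M$ has square $-2$ and is orthogonal to $f$, so $w\beta\in\pm\beta+\Z f$. Since $s_\beta\beta=-\beta$ and $s_\gamma\beta=2f-\beta$, we can use $D$ to arrange $w\beta\in\{\beta,\gamma\}$. The vector $w\alpha$ is determined modulo $\Z f$ by its products with $w\beta$ and $f$. It is then determined completely by its square, because $w\alpha\cdot f=N\neq0$.

If $w\beta=\beta$, this shows $w\alpha=\alpha$, and we are done. If $w\beta=\gamma$, it shows $w\alpha=\alpha+r(\gamma-\beta)$, as this vector has square $-2$, is orthogonal to $\gamma$ and has product $N$ with $f$. But then
\[
(ws_\alpha f)\cdot e_{11}=(f+Nw\alpha)\cdot e_{11}=1-Nr<0,
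\]
contrary to Lemma~\ref{lemma: positivity}.
\end{proof}

\begin{proposition}\label{prop: in G}
Let $w\in W$ and $\delta=\pm1$ satisfy $(w-\delta)Q\subset M$. Then $\delta=1$ and $w\in G$.
\end{proposition}

\begin{proof}
The hypothesis implies $wM\subset M$, and it remains true if we multiply $w$ on the left by an element of $G$. By Lemma~\ref{lemma: stabiliser}, we may assume that $w$ is the identity on $M$. Then $wx$ and $x$ have the same products with $M$, for every $x\in Q$.

If $\delta=-1$, write $wx_\alpha+x_\alpha=a\alpha+b\beta+df$ with integer coefficients. The product with $f$ gives $a=0$, and the product with $\alpha$ then gives $Nd=2$, which is impossible. So $\delta=1$, and $wx-x\in M\cap M^\perp=0$ for all $x\in Q$.
\end{proof}

\section{Exactly \texorpdfstring{$r$}{r} real forms}\label{section: exactly r}

Define $\phi$ by \eqref{eq: phi}, with $M$ and $\alpha$ as in Section~\ref{section: reflections}, with $y\coloneqq x_\beta$, with $z\in J^-$ of order $4$ and with $t\in J^+$ of order $r$. The point $\eta\coloneqq2z$ has order two, and
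\begin{equation}\label{eq: values}
\phi(\alpha)=\eta,\quad \phi(\beta)=t,\quad \phi(f)=0,\quad \phi(NM)=0,\quad c\phi(x)=\phi(x)+(x\cdot\alpha)\eta .
\end{equation}
By \eqref{eq: free product}, there is a retraction $\pr\colon G\to D$ which sends $s_\alpha$ to $1$. We set
\[
T\coloneqq s_\gamma s_\beta,\qquad H\coloneqq\pr^{-1}\bigl(\langle T^r\rangle\bigr).
\]
The subgroup $H$ is normal in $G$, and $G/H$ is dihedral of order $2r$.

\begin{proposition}\label{prop: S is H}
The projection $(w,u)\mapsto w$ is an isomorphism from $S_\phi$ onto $H$. If $w$ is conjugate to $s_\alpha$ in $G$, then the corresponding pair is $(w,c)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma: M is preserved} and Proposition~\ref{prop: in G}, every $(w,u)\in S_\phi$ has $w\in G$ and $u\in\{1,c\}$. As $\phi$ and $c\phi$ differ at $x_\alpha$, the element $w$ determines $u$.

The kernel of $\pr$ is generated by the reflections $s_{h\alpha}$ with $h\in D$. From $s_\beta\alpha=\alpha$ and $s_\gamma\alpha=\alpha+N\gamma$, we see that $h\alpha\in\alpha+NM$. So \eqref{eq: values} gives
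\[
\phi(s_{h\alpha}x)=\phi(x)+(x\cdot h\alpha)\phi(h\alpha)=\phi(x)+(x\cdot\alpha)\eta=c\phi(x).
\]
Thus $(s_{h\alpha},c)\in S_\phi$, and the image of $S_\phi$ contains $\ker(\pr)$. Every conjugate of $s_\alpha$ in $G$ is conjugate under $\ker(\pr)$ to some $s_{h\alpha}$, whence the second claim.

It remains to find the elements $h\in D$ with $\phi h\in\{\phi,c\phi\}$. Since $h$ fixes $x_\alpha$, only $\phi h=\phi$ is possible. A direct calculation gives $Tx\equiv x-(x\cdot f)\beta$ modulo $\Z f$, and hence
\[
\phi(T^jx)=\phi(x)-j(x\cdot f)t .
\]
Taking $x=x_f$, we see that $\phi T^j=\phi$ if and only if $r$ divides $j$. The other elements of $D$ have the form $T^js_\beta$, and $\phi(T^js_\beta x_\beta)=\phi(x_\beta)+t\neq\phi(x_\beta)$.
\end{proof}

Together with Lemma~\ref{lemma: zero and one}, the following statement proves Theorem~\ref{thm: main}.

\begin{theorem}\label{thm: main explicit}
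Let $n\geq 11$ and $r\geq2$. The homomorphism $\phi$ above is unnodal, and $X_\phi$ has exactly $r$ real forms. Each of them is a blow-up of $\PP^2_{\R}$ in $n-2$ real points and one pair of conjugate points. The group $\Aut(X_\phi)$ is free of rank $r+1$.
\end{theorem}

\begin{proof}
By \eqref{eq: free product}, a nontrivial element of finite order in $G$ is conjugate to $s_\alpha$, $s_\beta$, $s_\alpha s_\beta$ or $s_\gamma$. The last three are nontrivial in $G/H$. So the nontrivial elements of finite order in $H$ are precisely the conjugates of $s_\alpha$ in $G$, and they all have $u=c$ by Proposition~\ref{prop: S is H}. If $\phi$ vanished on a root $\nu$, we would have $(s_\nu,1)\in S_\phi$. Hence $\phi$ is unnodal.

Proposition~\ref{prop: torelli} now identifies $\KAut(X_\phi)$ with $H$, and the set of real structures with the conjugacy class of $s_\alpha$ in $G$. By \eqref{eq: free product}, the centraliser of $s_\alpha$ in $G$ is $\langle s_\alpha,s_\beta\rangle$, and its image in $G/H$ has order two. The class therefore splits into
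\[
\bigl[\,G:H\langle s_\alpha,s_\beta\rangle\,\bigr]=r
\]
conjugacy classes of $H$. By Lemma~\ref{lemma: counting}, there are exactly $r$ real forms.

Each real structure acts on $\Pic(X_\phi)$ as the reflection in a root $w(e_1-e_2)$. It therefore descends along $\pi_w$ to a real structure on $\PP^2$ which exchanges two of the points blown up and fixes the others. The only real form of $\PP^2$ being $\PP^2_{\R}$, this gives the description of the real forms.

Lastly, $\Aut(X_\phi)$ is a torsion-free subgroup of index $4r$ in the free product \eqref{eq: free product}, whose Euler characteristic is $\frac14+\frac12-1=-\frac14$. It is thus free of rank $r+1$.
\end{proof}

\section{Ten points}\label{section: ten}

Let now $n=10$. Then $Q$ is unimodular and $\Or(Q)=W\times\{\pm1\}$; see \cite[Chapter 27]{CS99}. The stabiliser of a sublattice is therefore an arithmetic group, and we have to count its reflections by different means. Set
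\[
f_1\coloneqq e_{10}-k,\quad f_2\coloneqq e_9-k,\quad v\coloneqq e_1+e_2-2e_3,\quad \alpha\coloneqq f_1-f_2,\quad h\coloneqq f_1+f_2,
\]
and $M\coloneqq\Z f_1+\Z f_2+\Z v\subset Q$. Writing $(a,b,d)$ for $af_1+bf_2+dv$, we have
\[
(a,b,d)^2=2ab-6d^2,\qquad (a,b,d)\cdot\alpha=b-a .
\]
The sublattice $M$ is primitive, because $\Z f_1+\Z f_2$ is unimodular and $v$ is a primitive vector orthogonal to it.

Fix a prime $p\equiv1\bmod12$ and an integer $\kappa$ with $3\kappa^2\equiv1\bmod p$. Then $\theta\coloneqq3\kappa$ is a square root of $3$ modulo $p$. We define $\phi$ by \eqref{eq: phi}, with $y\coloneqq h+\kappa v$, with $z\in J^-$ of order $3$ and with $t\in J^+$ of order $p$. Note that $y$ is nonzero and isotropic modulo $p$. We will work with the groups
\begin{align*}
\Gamma&\coloneqq\{\,g\in\Or(Q)\mid(g-1)Q\subset M\,\},\\
\Gamma_1&\coloneqq\{\,g\in\Gamma\mid g\alpha\equiv\pm\alpha\bmod3M\,\},\\
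\Gamma_2&\coloneqq\{\,g\in\Gamma_1\mid gy\equiv y\bmod pM\,\}.
\end{align*}

\begin{lemma}\label{lemma: ten group}
The homomorphism $\phi$ is unnodal, and $\KAut(X_\phi)\cong\Gamma_2$. The anti-regular automorphisms correspond to the elements with $g\alpha\equiv-\alpha\bmod 3M$.
\end{lemma}

\begin{proof}
A vector in the kernel of $\phi$ lies in $M$ and has $a\equiv b\bmod3$. Its square is congruent to $2a^2$ modulo $3$, so it is not $-2$.

To $(w,u)\in S_\phi$ with $u\in\{\delta,\delta c\}$, we associate $g\coloneqq\delta w|_Q$. By Lemma~\ref{lemma: M is preserved}, and since $\Or(Q)=W\times\{\pm1\}$ and $c\phi\neq\phi$, this identifies $S_\phi$ with the group of those $g\in\Gamma$ for which $\phi g\in\{\phi,c\phi\}$. For $g\in\Gamma$ we have
\[
\phi(gx)=(x\cdot g^{-1}\alpha)z+(x\cdot g^{-1}y)t+\psi(x).
\]
As $Q$ is unimodular and $M$ is primitive, $\phi g=\phi$ is equivalent to $g\alpha\equiv\alpha\bmod3M$ and $gy\equiv y\bmod pM$. Likewise, $\phi g=c\phi$ is equivalent to $g\alpha\equiv-\alpha\bmod3M$ and $gy\equiv y\bmod pM$. We conclude with Proposition~\ref{prop: torelli}.
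\end{proof}

The elements of $\Gamma$ act trivially on $M^\perp$. The orthogonal projection maps $Q$ onto the dual lattice $M^*$, and $M^*/M$ is generated by $v/6$. Restriction to $M$ therefore identifies $\Gamma$ with the group of all $g\in\Or(M)$ satisfying $gv\equiv v\bmod6M$. For instance, $\Gamma$ contains
\[
s_\alpha\colon(a,b,d)\mapsto(b,a,d)\qquad\text{and}\qquad \tau\colon(a,b,d)\mapsto(a+3b+6d,\ b,\ d+b),
\]
and $\Gamma_1$ contains $s_\alpha$ and $\tau^3$.

We identify $M\cap\alpha^\perp=\Z h\oplus\Z v$ with $\Z[\sqrt3]$ by $h\mapsto1$ and $v\mapsto\sqrt3$, so that the square of a vector is twice its norm. The fundamental unit is $\varepsilon\coloneqq2+\sqrt3$. Let $Z\leq\Gamma_1$ be the stabiliser of $\{\pm\alpha\}$ in $\Gamma$.

\begin{lemma}\label{lemma: Gamma}
The following hold.
\begin{enumerate}
\item The group $\langle\tau,s_\alpha\rangle$ is transitive on the vectors of square $-2$ in $M$. In particular, $\Gamma$ is generated by $\tau$ and $Z$.\label{item: transitive}
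\item The group $Z$ is generated by $s_\alpha$ and by two elements $\mu$ and $\iota$ fixing $\alpha$. On $\Z[\sqrt3]$, the element $\mu$ is the multiplication by $\varepsilon^2$, and $\iota$ is given by $h\mapsto-h$, $v\mapsto v$.\label{item: Z}
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{item: transitive}, take in a given orbit a vector $(a,b,d)$ with $|d|$ minimal. We have $ab=3d^2-1\neq0$. The powers of $\tau$ change $d$ by arbitrary multiples of $b$, so $2|d|\leq|b|$. Using $s_\alpha$, we also get $2|d|\leq|a|$. Hence $4d^2\leq|3d^2-1|$, which forces $d=0$. The vector is then $\alpha$ or $-\alpha=s_\alpha\alpha$.

For \ref{item: Z}, every isometry of $\Z[\sqrt3]$ is the multiplication by a unit $\lambda=\pm\varepsilon^j$, possibly composed with $\iota$. Extend it to $M\otimes\Q$ by fixing $\alpha$. Then $\iota$ becomes $(a,b,d)\mapsto(-b,-a,d)$, which lies in $\Gamma$. Since $M$ is generated by $h$, $v$ and $(h+\alpha)/2$, the multiplication by $\lambda$ preserves $M$ if and only if $\lambda\equiv1\bmod2$. It lies in $\Gamma$ if and only if $\lambda\equiv1\bmod2\sqrt3$. This congruence holds for $\varepsilon^2=7+4\sqrt3$, and fails for $-1$ and $\pm\varepsilon$.
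\end{proof}

\begin{lemma}\label{lemma: orbit}
The orbit of $y$ in $M/pM$ under $\Gamma_1$ is
\[
\Sigma\coloneqq\bigl\{\,(\xi^2,\zeta^2,\kappa\xi\zeta)\mid(\xi,\zeta)\in\F_p^2\setminus\{0\}\,\bigr\}.
\]
\end{lemma}

\begin{proof}
The vectors $y_\pm\coloneqq h\pm\kappa v$ lie in $\Sigma$, and $y=y_+$. The maps $\tau$ and $s_\alpha$ preserve $\Sigma$, as they send the parameters $(\xi,\zeta)$ to $(\xi+\theta\zeta,\zeta)$ and to $(\zeta,\xi)$. On the parameters, $\tau^3$ and $s_\alpha\tau^3s_\alpha$ generate $\operatorname{SL}_2(\F_p)$. Thus $\Sigma$ is contained in the orbit. By Lemma~\ref{lemma: Gamma}, it remains to show that $\mu$ and $\iota$ preserve $\Sigma$.

Every nonzero isotropic vector of $M/pM$ has the form $\lambda x$ with $\lambda\in\F_p^\times$ and $x\in\Sigma$, and it lies in $\Sigma$ if and only if $\lambda$ is a square. The product of the vectors with parameters $(\xi,\zeta)$ and $(\xi',\zeta')$ is $(\xi\zeta'-\xi'\zeta)^2$. So, given any $x_0\in\Sigma$, the set $\Sigma$ consists of the multiples of $x_0$ by nonzero squares and of the isotropic vectors whose product with $x_0$ is a nonzero square. Consequently, an isometry preserves $\Sigma$ as soon as it maps one element of $\Sigma$ into $\Sigma$. Modulo $p$, we have
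\begin{equation}\label{eq: action of Z}
\mu y_\pm=(2+\theta)^{\pm2}y_\pm,\qquad \iota y_\pm=-y_\mp,\qquad s_\alpha y_\pm=y_\pm .
\end{equation}
Since $-1$ is a square in $\F_p$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm: ten explicit}
The surface $X_\phi$ has exactly $\ind(p)$ real forms.
\end{theorem}

\begin{proof}
Let $\sigma\in\Gamma_2$ be an involution with $\sigma\alpha\equiv-\alpha\bmod3M$. As $p\nmid 6$, the quadratic space $M/pM$ is nondegenerate, and it is the orthogonal sum of the reductions of the two eigenlattices of $\sigma$. The fixed summand is thus nondegenerate. It contains the nonzero isotropic vector $y$, so it has dimension at least two. Hence $\sigma$ is the reflection of $Q$ in a primitive vector $\nu\in M$, and $\nu^2=\pm2$ because $Q$ is even and unimodular. The congruence $\alpha\mp(\alpha\cdot\nu)\nu\equiv-\alpha$ shows that $\nu$ is congruent to $\alpha$ or $-\alpha$ modulo $3M$. In particular, $\nu^2=-2$. By Lemma~\ref{lemma: Gamma}, we can write $\nu=g\alpha$ with $g\in\Gamma$, and then $g\in\Gamma_1$.

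Conversely, for every $g\in\Gamma_1$, the reflection $s_{g\alpha}$ sends $\alpha$ to $-\alpha$ modulo $3M$. It lies in $\Gamma_2$ if and only if $g^{-1}y\cdot\alpha\equiv0\bmod p$.

By Lemmas~\ref{lemma: counting} and~\ref{lemma: ten group}, the real forms therefore correspond to the double cosets $\Gamma_2gZ$ in $\Gamma_1$ which satisfy this last congruence. By Lemma~\ref{lemma: orbit}, the map $g\mapsto g^{-1}y$ identifies them with the orbits of $Z$ on
\[
\Sigma\cap\alpha^\perp=(\F_p^\times)^2y_+\ \sqcup\ (\F_p^\times)^2y_- .
\]
According to \eqref{eq: action of Z}, the element $\iota$ exchanges these two sets, and the stabiliser $\langle s_\alpha,\mu\rangle$ of the first one acts on it by the powers of $(2+\theta)^2$. The number of orbits is
\[
\bigl[\,(\F_p^\times)^2:\langle(2+\theta)^2\rangle\,\bigr]=\bigl[\,\F_p^\times:\langle-1,2+\theta\rangle\,\bigr]=\ind(p).\qedhere
\]
\end{proof}

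\section{Existence of suitable primes}\label{section: primes}

For a given $r$, it is enough to exhibit one prime; for example, $\ind(73)=2$ and $\ind(97)=6$. To treat all $r$ at once, we use Lenstra's generalisation \cite{Len77} of Hooley's theorem on primitive roots, in the form given by J\"arviniemi and Perucca. We write $\zeta_m$ for a primitive $m$-th root of unity.

\begin{theorem}[{\cite[Theorem 4.1]{JP23}}]\label{thm: lenstra}
Assume ERH. Let $K$ be a number field, let $V\leq K^\times$ be a finitely generated subgroup of positive rank, and set $K_m\coloneqq K(\zeta_m,V^{1/m})$. Let $r\geq1$. Suppose that for every squarefree $m$, some element of $\Gal(K_{mr}/K_r)$ is nontrivial on $K_{\ell r}$ for all primes $\ell\mid m$. Then the primes of $K$ at which the reduction of $V$ has index $r$ in the multiplicative group of the residue field have positive density.
\end{theorem}

\begin{proposition}\label{prop: primes}
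Let $r\geq1$. There are infinitely many primes $p\equiv1\bmod12$ such that $r$ divides $\ind(p)$. Under ERH, there are infinitely many such that $\ind(p)=r$.
\end{proposition}

\begin{proof}
We take $K=\Q(\zeta_{12})$ and $V=\langle-1,\varepsilon\rangle$, so that $K_m=K(\zeta_{2m},\varepsilon^{1/m})$. The primes which split completely in $K_r$ prove the first claim. The unramified primes of degree one of $K$ have density one and lie over the primes $p\equiv 1\bmod 12$. For the second claim, it is therefore enough to check the hypothesis of Theorem~\ref{thm: lenstra}.

Let $A$ be the maximal abelian extension of $\Q$. It contains $\sqrt\varepsilon=(1+\sqrt3)/\sqrt2$. Let $q$ be an odd prime or $4$, and suppose that $\varepsilon$ is a $q$-th power in $A$. Then the positive real root $\varepsilon^{1/q}$ lies in $A$, so all its conjugates are real. Its conjugates over $\Q(\sqrt3)$ are thus real $q$-th roots of $\varepsilon$. This gives $\varepsilon^{1/q}\in\Q(\sqrt3)$ if $q$ is odd, and $\sqrt\varepsilon\in\Q(\sqrt3)$ if $q=4$. Both are impossible for a fundamental unit. Kummer theory now yields
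\begin{equation}\label{eq: degree}
[AK_m:A]=m/\gcd(m,2).
\end{equation}

Let $\ell$ be a prime and $m$ a product of distinct smaller primes. We claim that $K_{\ell r}\not\subset K_{mr}$. If $\ell$ is odd or $r$ is even, this follows by comparing the $\ell$-adic valuations of the degrees \eqref{eq: degree}. Otherwise $\ell=2$, $m=1$ and $r$ is odd. Then $K_{2r}$ contains $\sqrt2$. The field $K_r$ does not, since it has odd degree over the cyclotomic field $K(\zeta_r)$, whose conductor is not divisible by $8$.

By the claim, every element of $\Gal(K_{mr}/K_r)$ has at least two extensions to $K_{\ell mr}=K_{mr}K_{\ell r}$. They differ on $K_{\ell r}$, so one of them is nontrivial there. Adding the primes one at a time in increasing order, we obtain the required automorphisms.
\end{proof}

Theorem~\ref{thm: ten} follows from Theorem~\ref{thm: ten explicit}, Proposition~\ref{prop: primes} and Lemma~\ref{lemma: zero and one}.

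\section{Picard number at most ten}\label{section: nine}

As in Benzerga's proof of finiteness \cite{Ben16}, we treat the action on the Picard group and its kernel separately. The task is to make each step uniform.

\begin{lemma}\label{lemma: virtually abelian}
If a group has a normal abelian subgroup $B$ of index $j$ which is generated by $d$ elements, then its elements of order at most two form at most $2^dj$ conjugacy classes.
\end{lemma}

\begin{proof}
If $g^2=1$, then the elements of order at most two in $Bg$, taken modulo conjugation by $B$, correspond to the elements of $H^1(\Z/2\Z,B)$, where the action is by $g$. This group is a subquotient of $B$ killed by two, so it has at most $2^d$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: nine}]
Let $X$ be a rational surface of Picard number at most $10$, so that $K_X^2\geq0$. Below, ``bounded'' means bounded independently of $X$. The kernel $A$ of the action of $\Aut(X)$ on $\Pic(X)$ fixes a very ample class, so it is a linear algebraic group. Let $A^0$ be its identity component.

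First, we work modulo $A$. The group $\KAut(X)/A$ embeds into $P\times\Z/2\Z$, where $P$ is the stabiliser of $K_X$ in $\Or(\Pic(X))$. If $K_X^2>0$, then $P$ is finite, and its order is bounded by Minkowski's theorem on finite groups of integral matrices. If $K_X^2=0$, then $P$ acts on the definite lattice $K_X^\perp/\Z K_X$ through a finite group of bounded order. The kernel of this action embeds into $\Hom(K_X^\perp/\Z K_X,\Z K_X)\cong\Z^8$ by $g\mapsto g-1$. In both cases, Lemma~\ref{lemma: virtually abelian} shows that, up to conjugacy, the real structures lie in a bounded number of cosets $A\sigma$.

Next, we work modulo $A^0$. The group $A/A^0$ is a quotient of a finite subgroup of $A$ \cite[Lemme 5.11]{BS64}. Every finite subgroup of the complex plane Cremona group has an abelian subgroup of bounded index which is generated by two elements \cite[Theorem 5.3]{Ser09}. The same is then true of $\langle A,\sigma\rangle/A^0$ for any real structure $\sigma$, and we can take the subgroup to be normal by intersecting its conjugates. By Lemma~\ref{lemma: virtually abelian} again, the real structures lie, up to conjugacy, in a bounded number of cosets $A^0\sigma$.

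Finally, a real structure $\sigma$ turns $A^0$ into a connected real linear algebraic group, and the real structures in $A^0\sigma$ modulo conjugation by $A^0$ are classified by $H^1(\R,A^0)$. This set injects into $H^1(\R,R)$, where $R$ is the quotient of $A^0$ by its unipotent radical, because real unipotent groups have trivial $H^1$. By \cite{Bor88}, the group $R$ has a real maximal torus $S$ for which $H^1(\R,S)\to H^1(\R,R)$ is surjective. A torus acting faithfully on a surface has dimension at most two, so $|H^1(\R,S)|\leq2^{\dim S}\leq4$. Each coset therefore accounts for at most four real forms.
\end{proof}

The blow-up of $\PP^2$ in $n$ points has Picard number $n+1$, so Corollary~\ref{cor: threshold} follows from Theorems~\ref{thm: main}, \ref{thm: ten} and~\ref{thm: nine}.

{\small
\begin{thebibliography}{DGLOWY25}

\bibitem[Ben16]{Ben16}
M.~Benzerga, \emph{Real structures on rational surfaces and automorphisms acting trivially on Picard groups}, Math. Z. \textbf{282} (2016), 1127--1136.

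\bibitem[BS64]{BS64}
A.~Borel and J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem[Bor88]{Bor88}
M.~Borovoi, \emph{Galois cohomology of real reductive groups and real forms of simple Lie algebras}, Funct. Anal. Appl. \textbf{22} (1988), 135--136.

\bibitem[Bot23]{Bot23}
A.~Bot, \emph{Real forms on rational surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023), 1301--1326; arXiv:2103.00909.

\bibitem[CS99]{CS99}
J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, New York, 1999.

\bibitem[DIK00]{DIK00}
A.~Degtyarev, I.~Itenberg and V.~Kharlamov, \emph{Real Enriques surfaces}, Lecture Notes in Mathematics 1746, Springer, Berlin, 2000.

\bibitem[DGLOWY25]{DGLOWY}
T.-C.~Dinh, C.~Gachet, H.-Y.~Lin, K.~Oguiso, L.~Wang and X.~Yu, \emph{Smooth projective surfaces with infinitely many real forms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{26} (2025), 2311--2349.

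\bibitem[DO19]{DO19}
T.-C.~Dinh and K.~Oguiso, \emph{A surface with discrete and nonfinitely generated automorphism group}, Duke Math. J. \textbf{168} (2019), 941--966.

\bibitem[DOY23]{DOY23}
T.-C.~Dinh, K.~Oguiso and X.~Yu, \emph{Smooth complex projective rational surfaces with infinitely many real forms}, J. Reine Angew. Math. \textbf{794} (2023), 267--280.

\bibitem[DOYZ26]{DOYZ26}
T.-C.~Dinh, K.~Oguiso, X.~Yu and Q.~Zhou, \emph{A rational surface with discrete and non-finitely generated automorphism group}, arXiv:2609.40045, 2026.

\bibitem[ERH26]{ERH26}
\emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint, arXiv:2612.21460, December 2026.

\bibitem[Har85]{Har85}
B.~Harbourne, \emph{Blowings-up of $\PP^2$ and their blowings-down}, Duke Math. J. \textbf{52} (1985), 129--148.

\bibitem[JP23]{JP23}
O.~J\"arviniemi and A.~Perucca, \emph{Unified treatment of Artin-type problems}, Res. Number Theory \textbf{9} (2023); arXiv:2202.11329.

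\bibitem[Kac90]{Kac90}
V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Len77]{Len77}
H.~W.~Lenstra, Jr., \emph{On Artin's conjecture and Euclid's algorithm in global fields}, Invent. Math. \textbf{42} (1977), 201--224.

\bibitem[Les18]{Les18}
J.~Lesieutre, \emph{A projective variety with discrete, non-finitely generated automorphism group}, Invent. Math. \textbf{212} (2018), 189--211.

\bibitem[McM07]{McM07}
C.~T.~McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 49--89.

\bibitem[Nag60]{Nag60}
M.~Nagata, \emph{On rational surfaces II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.

\bibitem[Ser09]{Ser09}
J.-P.~Serre, \emph{A Minkowski-style bound for the orders of the finite subgroups of the Cremona group of rank 2 over an arbitrary field}, Mosc. Math. J. \textbf{9} (2009), 183--198.

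\end{thebibliography}
}

\end{document}
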